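# A short proof of edge-isoperimetric stability in the discrete cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ellis, Keller and Lifshitz proved that a subset of the discrete cube whose edge boundary exceeds the minimum for its size by $l$ differs from an extremal set in at most $Cl$ vertices, where $C$ is an absolute constant. We give a short elementary proof, which yields $C=15$.

## 1. Introduction

The cube $Q_n$ is the graph on the subsets of $[n]=\{1,\dots,n\}$ in which $x$ and $y$ are adjacent if $|x\triangle y|=1$. For a set $A$ of vertices, $\partial A$ is the set of edges with exactly one end in $A$. Put
$$v(x)=\sum_{i\in x}2^{i-1},\qquad L_m=\{x: v(x)<m\}.$$
A *segment* is the image of some $L_m$ under an automorphism of $Q_n$. Segments are exactly the families called "weakly isomorphic to an initial segment of the lexicographic ordering" in [4].

The edge-isoperimetric inequality of Harper [7], Lindsey [10], Bernstein [1] and Hart [8] states that $|\partial A|\ge|\partial L_{|A|}|$ for every $A\subseteq Q_n$. Assuming only this inequality, we prove the following.

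**Theorem.** *For every $A\subseteq Q_n$ there is a segment $G$ with $|G|=|A|$ and*
$$|A\triangle G|\le 15\,\bigl(|\partial A|-|\partial L_{|A|}|\bigr).$$

**Previous results.** Stability was proved for $|A|=2^{n-1}$ by Friedgut, Kalai and Naor [6], and for $|A|$ any power of two by Ellis [3]. Both proofs rest on Fourier analysis. Keevash and Long [9] approximate sets of larger boundary by unions of subcubes.

For arbitrary $|A|$, the Theorem with an absolute constant $C$ in place of $15$ is the main result of Ellis, Keller and Lifshitz [4]. Theirs is the only earlier proof I know of. They note that it gives $C=2^{6\cdot 2^{360}}$, which can be reduced to $2^{360}$. They also show that $C\ge2$ is necessary and conjecture that $C=2$ suffices. That conjecture is not settled here.

**What is new.** The contributions are the proof and the constant. The main new ingredient is Lemma 1: suitably chosen compressions take *any* set all the way to a segment, and no single step moves more vertices than half the excess boundary. Its key point is a short count that pairs the four sections in two coordinates diagonally. Lemma 2 shows that the number of vertices lying outside a fixed subcube must avoid certain intervals. Short steps cannot jump over these intervals, so the original set inherits structure from the final segment.

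The compressions are those of Erdős, Ko and Rado [5] and Daykin [2], and are also used in [4]. The principle that small modifications cannot cross a gap is taken from [4, §7], where it is applied to sets of density between $1/4$ and $1/2$. The case $U=\varnothing$ of Lemma 1 appears there too, and Lemma 2 is a variant of estimates in [4, §5]. Everything we need is proved below. We dispense with several parts of [4]: the separate arguments for dense and sparse sets, the fractional lexicographic families, the codimension-two bootstrapping, and the analysis of the least influential coordinate.

## 2. Notation

Let $e(A)$ be the number of edges inside $A$. Let $E(m)=e(L_m)$, which does not depend on $n$. Since $|\partial A|=n|A|-2e(A)$, the *deficit*
$$\delta(A):=E(|A|)-e(A)=\tfrac12\bigl(|\partial A|-|\partial L_{|A|}|\bigr)$$
is nonnegative. We must find a segment $G$ of size $|A|$ with $|A\setminus G|\le15\,\delta(A)$.

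A *facet* is a subcube of codimension one. Placing copies of $L_p$ and $L_q$ in opposite facets of a cube and applying the isoperimetric inequality gives the well-known bound
$$E(p+q)\ge E(p)+E(q)+\min(p,q). \tag{1}$$
For $0\le q\le 2^k$, the set $L_{2^k+q}$ is itself of this form, so
$$E(2^k+q)=E(2^k)+E(q)+q. \tag{2}$$

Once a coordinate $i$ is fixed, the *sections* of $A$ are
$$A_0=\{z\subseteq[n]\setminus\{i\}: z\in A\},\qquad A_1=\{z\subseteq[n]\setminus\{i\}: z\cup\{i\}\in A\}.$$
They satisfy
$$e(A)=e(A_0)+e(A_1)+|A_0\cap A_1|. \tag{3}$$

A *down-set* is a family closed under taking subsets. Counting each edge at its upper end shows that $e(A)=\sum_{x\in A}|x|$ for every down-set $A$.

## 3. Reaching a segment in short steps

**Lemma 1.** *For every $A\subseteq Q_n$ there is a sequence $A=A^0,A^1,\dots,A^s$ of subsets of $Q_n$ of the same size, ending in a segment, in which always*
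$$\delta(A^\ell)\le\delta(A)\qquad\text{and}\qquad |A^{\ell}\setminus A^{\ell+1}|\le\delta(A).$$

*Proof.* Let $m=|A|$, and let $m_i$ be the number of members of $A$ containing $i$. We use induction on
$$w(A)=\sum_{x\in A}v(x)=\sum_i 2^{i-1}m_i.$$
The statement is invariant under automorphisms, so we may assume that no flip or transposition of coordinates decreases $w(A)$. Thus
$$m/2\ge m_1\ge m_2\ge\dots\ge m_n. \tag{4}$$
We may also assume $A\ne L_m$. By induction, it suffices to find a set $B$ of size $m$ with
$$w(B)<w(A),\qquad e(B)\ge e(A),\qquad |A\setminus B|\le\delta(A).$$

For $i\in[n]$ and $U\subseteq[i-1]$, take sections in coordinate $i$ and put
$$M(i,U)=\{z\in A_1: z\cup U\notin A_0\}.$$
Some $M(i,U)$ is nonempty. Indeed, if $A$ is not a down-set, then some $M(i,\varnothing)$ is nonempty. If $A$ is a down-set, take $x\in A$ and $y\notin A$ with $v(y)<v(x)$. Then $i=\max(x\triangle y)$ lies in $x$, and $x\cap y\in M(i,y\setminus x)$.

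Choose a nonempty $M=M(i,U)$ with $|U|$ as small as possible. Every $z\in M$ is disjoint from $U$, since otherwise $U\setminus z$ would be a smaller choice. Form $B$ from $A$ by replacing $z\cup\{i\}$ with $z\cup U$ for each $z\in M$. The new vertices are distinct and lie outside $A$, so $|B|=m$ and $|A\setminus B|=|M|$. Also $w(B)<w(A)$, because $U\subseteq[i-1]$. It remains to show that $e(B)\ge e(A)$ and $|M|\le\delta(A)$.

**Suppose that $U=\varnothing$.** The sections of $B$ are $A_0\cup A_1$ and $A_0\cap A_1$. Checking edge by edge gives
$$e(A_0\cup A_1)+e(A_0\cap A_1)\ge e(A_0)+e(A_1),$$
so $e(B)\ge e(A)$ by (3). By (4) we have $|A_1|\le|A_0|$. Hence (3) and (1) give
$$e(A)\le E(|A_0|)+E(|A_1|)+|A_1|-|M|\le E(m)-|M|,$$
as required.

**Suppose that $U\neq\varnothing$.** By the minimality of $|U|$, the family $A$ is a down-set, and $z\cup V\in A_0$ whenever $z\in A_1$ and $V\subsetneq U$. The sections of $B$ are therefore
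$$B_0=A_0\cup\{z\cup V: z\in A_1,\ V\subseteq U\},\qquad B_1=\{z\in A_1: z\cup U\in A_0\}.$$
Both are down-sets and $B_1\subseteq B_0$, so $B$ is a down-set. Consequently
$$e(B)-e(A)=\sum_{x\in B}|x|-\sum_{x\in A}|x|=(|U|-1)\,|M|\ge0.$$
If $|U|\ge2$, this also gives $|M|\le e(B)-e(A)\le\delta(A)$.

**It remains to bound $|M|$ when $U=\{j\}$**, where $j<i$. Split $A_0$ and $A_1$ into their sections in coordinate $j$. This gives $A_{00},A_{01},A_{10},A_{11}$, where the first index refers to $i$. Call their sizes $a,b,c,d$, respectively. As $A$ is a down-set,
$$A_{11}\subseteq A_{01}\subseteq A_{00}\qquad\text{and}\qquad A_{11}\subseteq A_{10}\subseteq A_{00}.$$
Together with $m_j\ge m_i$, this gives $a\ge b\ge c\ge d$. The set $M=A_{10}\setminus A_{01}$ lies in both $A_{00}\setminus A_{01}$ and $A_{10}\setminus A_{11}$, so
$$|M|\le\min(a-b,\ c-d).$$

Write $S=E(a)+E(b)+E(c)+E(d)$. Counting edges within and between the four sections gives
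$$e(A)\le S+b+c+2d.$$
On the other hand, we can pair the sections diagonally and apply (1) three times:
$$E(m)\ge E(a+d)+E(b+c)+\min(a+d,\ b+c)\ge S+d+c+\min(a+d,\ b+c).$$
Subtracting gives $\delta(A)\ge\min(a-b,\ c-d)\ge|M|$. ∎

## 4. Two gaps

**Lemma 2.** *Let $|A|=m=2h+r$, where $h\in\{1,2,4,\dots\}$ and $0\le r<2h$. Let $Q$ be any subcube and let $t=|A\setminus Q|$. If $(\alpha,\beta)$ is one of the pairs $(0,r)$ and $(r,h)$, and $\alpha\le t\le\beta$, then*
$$\delta(A)\ge\delta(A\cap Q)+\min(t-\alpha,\ \beta-t).$$

*Proof.* A vertex outside $Q$ has at most one neighbour in $Q$, so
$$e(A)\le e(A\cap Q)+E(t)+t. \tag{5}$$
Hence $\delta(A)-\delta(A\cap Q)\ge g$, where $g=E(m)-E(m-t)-E(t)-t$.

If $0\le t\le r$, apply (2) to $E(m)$ and $E(m-t)$, and then use (1):
$$g=E(r)-E(r-t)-E(t)\ge\min(t,\ r-t).$$

If $r\le t\le h$, put $u=h+r-t$, so that $0\le u\le h$ and $m-t=h+u$. By (2),
$$E(m)=2E(h)+h+E(r)+r=E(h)+h+E(h+r),$$
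$$E(m-t)=E(h)+E(u)+u.$$
Since $t+u=h+r$, inequality (1) gives
$$g=E(t+u)-E(t)-E(u)-r\ge\min(t,u)-r=\min(t-r,\ h-t).\qquad ∎$$

## 5. Proof of the Theorem

We use induction on $n$. Complementation preserves edge boundaries and takes segments to segments, so we may assume that $m=|A|\le2^{n-1}$. If $m\le1$, then $A$ is a segment, and this covers $n\le 1$. Otherwise write $m=2h+r$ as in Lemma 2, and put $\delta=\delta(A)$. Let $A=A^0,\dots,A^s=G$ be the sequence given by Lemma 1.

**Claim.** *Let $(\alpha,\beta)$ be $(0,r)$ or $(r,h)$, and suppose that $\beta-\alpha>3\delta$. If $Q$ is a subcube with $|G\setminus Q|=\alpha$, then $|A\setminus Q|\le\alpha+\delta$.*

To see this, put $t_\ell=|A^\ell\setminus Q|$. Since $\delta(A^\ell)\le\delta$, Lemma 2 shows that no $t_\ell$ lies strictly between $\alpha+\delta$ and $\beta-\delta$. This gap has length greater than $\delta$, while consecutive terms $t_\ell$ differ by at most $\delta$. As $t_s=\alpha$, every term is at most $\alpha+\delta$. This proves the Claim.

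**Case 1: $r>3\delta$.** Since $m\le2^{n-1}$, the segment $G$ lies in a facet $Q$. The Claim for $(0,r)$ gives $t:=|A\setminus Q|\le\delta<r/2$. Lemma 2 then gives $\delta(A\cap Q)\le\delta-t$.

By induction, there is a segment $H$ of $Q\cong Q_{n-1}$, of size $m-t$, with $|(A\cap Q)\setminus H|\le15(\delta-t)$. It is also a segment of $Q_n$, so it extends to a segment $H'$ of size $m$. Then
$$|A\setminus H'|\le15(\delta-t)+t\le15\delta.$$

**Case 2: $h-r>3\delta$.** The segment $G$ contains a subcube $Q$ with $2h$ vertices, and $|G\setminus Q|=r$. We may assume that Case 1 fails, so $r\le3\delta$. The Claim for $(r,h)$ gives
$$|A\setminus G|\le|A\setminus Q|\le r+\delta\le4\delta.$$

**Case 3: $r\le3\delta$ and $h-r\le3\delta$.** Then
$$|A\setminus G|\le m=2(h-r)+3r\le15\delta.$$

In each case we have a segment of size $m$ whose symmetric difference with $A$ has size at most $30\delta=15\bigl(|\partial A|-|\partial L_m|\bigr)$. ∎

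## 6. A by-product

When $|A|$ is a power of two, Ellis [3] used an inequality of Talagrand to prove the following sharp estimate for all sufficiently small $\eta$. The Claim gives it directly, with an explicit range.

**Corollary.** *Let $|A|=2^k$ and $0<\eta\le1/10$. If $|A\triangle Q|\ge\eta2^k$ for every $k$-dimensional subcube $Q$, then*
$$|\partial A|-|\partial L_{2^k}|\ge2^k\eta\log_2(1/\eta).$$

*Proof.* The hypothesis forces $1\le k<n$. The left side equals $2\delta$, where $\delta=\delta(A)$. Since $\eta\log_2(1/\eta)<1/3$, we may assume that $\delta<2^k/6$.

Apply the Claim for $(r,h)=(0,2^{k-1})$ to the subcube $Q=G$. It gives $t:=|A\setminus Q|=|Q\setminus A|\le\delta$. Deleting $t$ vertices from $Q$ destroys at least $kt-E(t)$ edges. By (5) and the standard form $2E(t)\le t\log_2t$ of the isoperimetric inequality,
$$2\delta\ge2(k-1)t-4E(t)\ge2t\log_2\frac{2^k}{2t}.$$
Finally, $\eta\le2t/2^k<1/3$, and $x\log_2(1/x)$ is increasing on $(0,1/3]$. ∎
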